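\documentclass[twoside,10pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the theorem on conformally related Douglas metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Matveev and Saberali that
nontrivially conformally related Douglas metrics on a surface are Randers, and
extend the theorem to all dimensions.
\end{abstract}

\section{Introduction}

A {\it Douglas metric} is a Finsler metric whose geodesics can be
re-parameterised so that they become geodesics of one affine connection
$\Gamma=(\Gamma^i_{jk})$. The notion goes back to \cite{D}, see also \cite{BM}.
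The class contains the Riemannian, the Berwald and the locally projectively flat
metrics.

Matveev and Saberali \cite{MS} asked {\it for which Douglas metrics $F$ and
nonconstant functions $\sigma$ the metric $e^{\sigma(x)}F$ is again Douglas}.
The basic example is the following one, cf.\ \cite[Example 1.1]{MS}.

\begin{example}\label{ex}
Take any function $\sigma$, a Riemannian metric $\alpha=\sqrt{g_{ij}y^iy^j}$ and
a function of the form $f=h(\sigma)$ with $|df|_g<1$, and put $F=\alpha+df$.
Each of the Randers metrics $F$ and
$e^\sigma F=e^\sigma\alpha+e^\sigma h'(\sigma)\,d\sigma$ differs from a
Riemannian metric by a closed 1-form. A closed 1-form does not contribute to the
Euler--Lagrange equations of the length functional, so both metrics are Douglas.
\end{example}

The main result of \cite{MS} says that on surfaces there is nothing else.

\begin{theorem}\label{A}
Suppose that two Finsler metrics $F$ and $e^{\sigma(x)}F$ on a $2$-dimensional
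manifold $M$ are Douglas, and let $p$ be a point with $d\sigma(p)\ne0$. Then,
near $p$, we have $F=\alpha+\beta$, where $\alpha$ is Riemannian, $\beta=df$, and
$f$ is a function of $\sigma$. If $\beta(p)\neq0$, then $\sigma$ is also a
function of $f$ near $p$.
\end{theorem}

In \cite{MS} the dependence between $f$ and $\sigma$ is stated in the last form,
without mentioning the condition $\beta(p)\ne 0$. That form does need a
condition: for a Riemannian $F$, the function $f$ is constant and $\sigma$ is
arbitrary. By Example \ref{ex}, the conclusion as we state it is also sufficient
for both metrics to be Douglas near $p$.

The proof in \cite{MS} reduces the problem to an equation on one tangent space.
In polar coordinates this is a singular second order ODE with four parameters.
The admissible parameters are found by studying the roots of a cubic and an
improper integral, and are then matched with those coming from Riemannian
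metrics. Bartelme\ss{} and Lang \cite{BL} met the same ODE in another problem and
treated it by the same method. We know of no other proof.

We use the same equation on the tangent space, which we derive in a few lines,
but we do not pass to the ODE. Our observation is that in suitable linear
coordinates $(u,v)$ the equation reads
$$\tfrac{\partial}{\partial u}\,X(F)=0$$
for a {\it linear} vector field $X$. It follows at once that the trajectories of
$X$ are ellipses and that $F$, up to a linear term, is constant on them. In
\S\ref{sec:3} we deduce from the two-dimensional argument that Theorem \ref{A}
is true in every dimension, which was left open in \cite{MS}. Special cases of
this were known, for instance for $(\alpha,\beta)$-metrics \cite{CCZ} and for
pairs of Berwald metrics \cite{V}.

The proofs do not rely on any of the cited results, but some of the ideas have
appeared before. The equation \eqref{eq:main} and the use of the symmetrisation
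$F(y)+F(-y)$ come from \cite{MS}. That a plane norm with a one-parameter group
of linear isometries is Euclidean is classical. Ivanov, Mamaev and Nordskova
\cite[Lemma 3.4]{IMN} treat a quadratic vector field tangent to a convex curve by
splitting off a linear factor. We factor a quadratic field in the same way,
although ours need not be tangent to the indicatrix. Maximising a cubic form on
the unit sphere, as we do in \S\ref{sec:3}, is a standard device in the theory
of submanifolds, see e.g.\ \cite{E}.

As in \cite{MS}, everything is smooth and Finsler metrics are strictly convex.
Thus each $F(x,\cdot)$ is a {\it Minkowski norm}: it is positively
1-homogeneous, and for $y\ne0$ it is positive and smooth, with positive definite
$\frac12[F^2]_{y^iy^j}=FF_{y^iy^j}+F_{y^i}F_{y^j}$. In particular, the Hessian
$(F_{y^iy^j})$ is positive definite on the kernel of the covector $(F_{y^i})$.

\section{Proof of Theorem \ref{A}}

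\subsection{The equation on $F_{|T_xM}$ which follows from the two Douglas
conditions}\label{sec:2.1}

In this subsection the dimension is arbitrary. In every orientation-preserving
parameterisation, a geodesic of $F$ satisfies the Euler--Lagrange equations of
the length functional,
$$F_{y^sy^i}\ddot x^i+F_{y^sx^i}\dot x^i-F_{x^s}=0 .$$
Let $F$ be Douglas with the connection $\Gamma$. Take the geodesic of $F$ with a
given initial velocity $y\in T_xM\setminus\{0\}$ and parameterise it as a
geodesic of $\Gamma$. After an affine change of the parameter its initial
velocity is again $y$, and its initial acceleration is $-\Gamma^i_{jk}y^jy^k$.
Hence, for all $x$ and all $y\neq0$,
\begin{equation}\label{eq:EL}
F_{y^sy^i}\,\Gamma^i_{jk}y^jy^k=F_{y^sx^i}\,y^i-F_{x^s}.
\end{equation}
We write the same identity for $e^\sigma F$ and its connection $\tilde\Gamma$,
divide it by $e^\sigma$ and subtract it from \eqref{eq:EL}. The $x$-derivatives
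of $F$ cancel, and what remains is
\begin{equation}\label{eq:main}
T(F_{y^s})=\sigma_{x^s}F-d\sigma(y)\,F_{y^s},\qquad\text{where }\
T=(\Gamma^i_{jk}-\tilde\Gamma^i_{jk})\,y^jy^k\,\frac{\partial}{\partial y^i}.
\end{equation}
For a fixed $x$ we regard $T$ as a vector field on $T_xM$. It is {\it
quadratic}, that is, its components are quadratic forms in $y$.

\subsection{Solving the equation in dimension two}\label{sec:2.2}

Fix a point $x$ at which $d\sigma\ne0$. Choose linear coordinates $(u,v)$ on
$T_xM$ such that $u=d\sigma(y)$ and such that $(1,0)$ is a minimum point of $F$
on the line $u=1$. Then $F_v(1,0)=0$. Since $F=uF_u+vF_v$, the system
\eqref{eq:main} becomes
\begin{equation}\label{eq:uv}
T(F_u)=vF_v,\qquad T(F_v)=-uF_v .
\end{equation}
Write the $\partial_u$-component of $T$ as $u\,\ell(u,v)+cv^2$, with $\ell$
linear and $c$ constant. The radial field $E=u\partial_u+v\partial_v$ annihilates
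the 0-homogeneous functions $F_u$ and $F_v$. We may therefore replace $T$ by
$T-\ell E$ and assume that its $\partial_u$-component is $cv^2$.

\begin{lemma}\label{keylemma}
Let $F$ be a Minkowski norm on $\mathbb{R}^2$ with $F_v(1,0)=0$. Suppose that
\eqref{eq:uv} holds for a quadratic vector field
$T=cv^2\partial_u+q(u,v)\partial_v$. Then $c>0$, $q=-uv$, and
\begin{equation}\label{eq:randers}
F=\lambda\sqrt{u^2+cv^2}+\mu u,
\end{equation}
where $2\lambda=F(1,0)+F(-1,0)>0$ and $2\mu=F(1,0)-F(-1,0)$.
\end{lemma}

Let us first see that the lemma implies Theorem \ref{A}. Denote by $\alpha$ and
$\beta$ the even and the odd part of $F$ with respect to $y$; both are smooth for
$y\ne0$. By the lemma, applied at every point near $p$, the part $\alpha$ is a
Riemannian metric and $\beta=\beta_iy^i$ is a 1-form proportional to $d\sigma$.
Substitute $F=\alpha+\beta$ in \eqref{eq:EL}. All terms coming from $\alpha$ are
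even in $y$, whereas $\beta$ contributes only the odd term
$(\partial_{x^i}\beta_s-\partial_{x^s}\beta_i)y^i$. This term must vanish, so
$\beta=df$ near $p$. In a coordinate box with $x^1=\sigma$, the form $df$ is
proportional to $dx^1$, so $f$ is a function of $\sigma$. If $\beta(p)\ne0$, this
function has nonzero derivative at $\sigma(p)$ and can be locally inverted.

\medskip
{\bf Proof of Lemma \ref{keylemma}.} We first show that $T$ is divisible by $v$.
Put $a=F_{vv}(1,0)>0$. On the line $u=1$ we have $F_v=av+O(v^2)$ and
$F_{vv}=a+O(v)$ as $v\to0$, so the second equation of \eqref{eq:uv} gives
$$q(1,v)=-\frac{F_v+cv^2F_{uv}}{F_{vv}}=-v+O(v^2).$$
Since $q$ is a quadratic form, $q=-uv+bv^2$ for a constant $b$. Thus
$$T=vX,\qquad\text{where }\ X=cv\,\partial_u+(bv-u)\,\partial_v .$$

Cancelling $v$ in the first equation of \eqref{eq:uv}, we get $X(F_u)=F_v$ for
$v\neq0$. Therefore
$$\partial_u\bigl(X(F)\bigr)=\partial_u\bigl(cvF_u+(bv-u)F_v\bigr)
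=X(F_u)-F_v=0 .$$
The function $X(F)$ is 1-homogeneous, so it is a constant multiple of $v$ on each
of the half-planes $v>0$ and $v<0$. The two constants agree, because $X(F)$ is
differentiable at $(1,0)$. Hence, for a constant $k$,
\begin{equation}\label{eq:X}
X(F)=kv\qquad\text{on }\mathbb{R}^2\setminus\{0\}.
\end{equation}

The field $X$ is linear, with the nonzero matrix
$A=\left(\begin{smallmatrix}0&c\\-1&b\end{smallmatrix}\right)$. If $y(t)$ is a
trajectory of $X$, then so is $-y(t)$, and by \eqref{eq:X} the sum
$F(y(t))+F(-y(t))$ is constant. So every trajectory is bounded on the whole of
$\mathbb{R}$. This means that $A$ is diagonalisable over $\mathbb{C}$ with
eigenvalues $\pm i\omega$, where $\omega$ is real; and $\omega\ne0$ since
$A\ne0$. Consequently,
$$b=\operatorname{trace}A=0,\qquad c=\det A>0 .$$

Thus $q=-uv$, and the nonzero trajectories of $X=cv\,\partial_u-u\,\partial_v$
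are the ellipses $u^2+cv^2=\mathrm{const}$. Since $X(u)=cv$, equation
\eqref{eq:X} says that $F-\frac kc u$ is constant on each of them. Being
1-homogeneous, this function is a multiple of $\sqrt{u^2+cv^2}$. This is
\eqref{eq:randers}, and evaluating at $(\pm1,0)$ gives $\lambda$ and $\mu$. This
completes the proof of the lemma, and with it of Theorem \ref{A}. \qed

\begin{remark}
In geometric terms, $X$ is the infinitesimal rotation of the Euclidean plane
$(T_xM,\alpha)$. The proof reads this rotation off the difference of the two
connections, and then recovers $\alpha$ from it.
\end{remark}

\section{Higher dimensions and conclusion}\label{sec:3}

In dimension $n\ge3$ the system \eqref{eq:main} is overdetermined, and
\cite[\S3]{MS} asks whether it has strictly convex solutions other than Randers
norms. We show that it has none, by applying Lemma \ref{keylemma} in the planes
to which $T$ is tangent.

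\begin{theorem}\label{B}
Theorem \ref{A} holds on manifolds of any dimension $n\ge2$.
\end{theorem}

{\bf Proof.} Let $n\ge3$ and fix a point $x$ at which $d\sigma\ne0$. As before,
choose linear coordinates $(u,v)$ on $T_xM$, now with $v\in\mathbb{R}^{n-1}$,
such that $u=d\sigma(y)$ and $(1,0)$ is a minimum point of $F$ on the hyperplane
$u=1$. We write $F_v$ and $F_{vv}$ for the gradient and the Hessian with respect
to $v$. The matrix $F_{vv}(1,0)$ is positive definite, so after a linear change
of $v$ we have
$$F(1,v)=F(1,0)+\tfrac12|v|^2+\varphi(v)+O(|v|^4)$$
with a cubic form $\varphi$. The system \eqref{eq:main} reads
\begin{equation}\label{eq:uvn}
T(F_u)=v\cdot F_v,\qquad T(F_v)=-uF_v .
\end{equation}
Subtracting from $T$ a linear function times the radial field, as in
\S\ref{sec:2.2}, we may assume that $T=C(v)\partial_u+q(u,v)\cdot\partial_v$,
where $C$ is a quadratic form in $v$ alone.

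Let us find $q$. On the hyperplane $u=1$, the second equation of \eqref{eq:uvn}
is $F_{vv}\,q=-F_v-C(v)F_{uv}$. There we have
$$F_v=v+\varphi_v+O(|v|^3),\qquad F_{vv}=\mathrm{Id}+\varphi_{vv}+O(|v|^2),$$
and $F_{uv}=-F_{vv}\,v=O(|v|)$ by homogeneity. Using $\varphi_{vv}\,v=2\varphi_v$,
we obtain
$$q(1,v)=-(\mathrm{Id}-\varphi_{vv})(v+\varphi_v)+O(|v|^3)
=-v+\varphi_v+O(|v|^3).$$
The components of $q$ are quadratic forms, so $q(u,v)=-uv+\varphi_v(v)$.

Now let $e\in\mathbb{R}^{n-1}$ be a critical point of the restriction of
$\varphi$ to the unit sphere. Then $\varphi_v(e)$ is proportional to $e$, and
Euler's identity gives $\varphi_v(e)=3\varphi(e)\,e$. Hence $T$ is tangent to the
plane $\{(u,te)\mid u,t\in\mathbb{R}\}$, and on this plane
$$T=C(e)\,t^2\,\partial_u+\bigl(-ut+3\varphi(e)\,t^2\bigr)\,\partial_t .$$
The restriction of $F$ to the plane is a Minkowski norm with $F_t=e\cdot F_v$. So
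$F_t(1,0)=0$, and \eqref{eq:uvn} gives $T(F_u)=tF_t$ and $T(F_t)=-uF_t$. Lemma
\ref{keylemma} applies and yields
\begin{equation}\label{eq:plane}
\varphi(e)=0,\qquad C(e)>0,\qquad F(u,te)=\lambda\sqrt{u^2+C(te)}+\mu u .
\end{equation}
The constants $\lambda>0$ and $\mu$ are determined by $F(\pm1,0)$, so they do not
depend on $e$.

In particular, the maximum and the minimum of $\varphi$ on the unit sphere are
both zero. Thus $\varphi\equiv0$, every unit vector $e$ is a critical point, and
\eqref{eq:plane} holds for all $e$. So $C$ is positive definite and
$F=\lambda\sqrt{u^2+C(v)}+\mu u$ on the whole of $T_xM$. The argument following
the statement of Lemma \ref{keylemma} does not use the dimension, and it finishes
the proof. \qed

\medskip
We conclude that in every dimension $n\ge2$, near the points where
$d\sigma\ne0$, the pairs of conformally related Douglas metrics are exactly those
of Example \ref{ex}.

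\end{document}
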